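\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pen}{pen}

\title{A short proof of the Gaussian model selection theorem\\ for dependent errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the oracle inequality of Caron, Dedecker and Michel for penalized least squares with dependent Gaussian errors. The original argument enlarges each model by the unknown mean and then applies the Gaussian concentration inequality. We need neither step. One affine change of variables in the Gaussian integral compares the loss of each estimator with its penalized criterion, and a sum over the models finishes the proof. The theorem is obtained for every $K>1$ and every covariance matrix, with the constants of the original proof. The argument also allows a slightly smaller penalty, and extends to sub-Gaussian errors.
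\end{abstract}

\section{Introduction}

Suppose that we observe a random vector of $\R^n$ of the form
\begin{equation}\label{model}
Y=t^*+\varepsilon ,\qquad \varepsilon\sim\mathcal N_n(0,\Sigma),
\end{equation}
and that we estimate the deterministic vector $t^*$ by projecting $Y$ on a linear subspace, chosen from a list by a penalized least squares criterion. The question is how large the penalty must be for the resulting estimator to satisfy an oracle inequality.

For independent errors with a common variance, a non-asymptotic answer was given by Birg\'e and Massart~\cite{BM01}. Gendre~\cite{Gen14} treated correlated errors, with a penalty based on the trace of the projected covariance matrix. Caron, Dedecker and Michel \cite[Theorem~2.1]{CDM21} then proved, for an arbitrary $\Sigma$, an oracle inequality whose remainder involves only the spectral radius of $\Sigma$. Their results on short memory, long memory and anti-persistent errors rest on this theorem, which is applied again in their recent work on random designs~\cite{CDM26}. Its proof adapts that of \cite[Theorem~2.2]{Gir14} and depends on the concentration inequality of Cirel'son, Ibragimov and Sudakov~\cite{CIS76}. It is the simplest earlier proof of the full statement that we know.

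Our purpose is to derive the same theorem from the fact that the Gaussian density has integral one. For each model, we show that a fixed fraction of the loss, minus the centered penalized criterion, has an exponential moment no larger than the weight of the model. Since the weights add up to one, the oracle inequality follows.

The general tools are not new. Summing exponential moments against weights is a familiar device in complexity penalization, see Barron and Cover~\cite{BC91}. Closer to our problem, Bellec~\cite{Bel18} and Montuelle and Le~Pennec~\cite{MLP14} use exponential moments of quadratic forms to aggregate affine estimators, and Bechar~\cite{Bec09a,Bec09b} uses a Bernstein inequality for such forms to select among linear estimators under correlated noise. These works concern other procedures or other penalties. The change of variables that we use is the finite-dimensional affine case of the formula of Cameron and Martin~\cite{CM45} and Ramer~\cite{Ram74}. Our contribution is the choice of the affine map, which handles the bias and the variance at once and leads directly to the penalty of~\cite{CDM21}. None of the works cited is needed to check the proof.

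In Section~\ref{sec:result}, we state the theorem and compare the two arguments. Two by-products are given in Section~\ref{sec:discussion}, and the proofs are in Section~\ref{sec:proofs}.

\section{A model selection theorem for dependent Gaussian errors}\label{sec:result}

\subsection{Setting and notation}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the usual inner product and norm of $\R^n$, and $\|t\|_n^2=\|t\|^2/n$. The matrix $\Sigma$ in \eqref{model} is positive semidefinite, possibly singular, and $\rho(\Sigma)$ is its largest eigenvalue.

Let $\{S_m,\ m\in\M\}$ be a finite family of linear subspaces of $\R^n$, and let $\pi_m$, $m\in\M$, be positive weights with sum one. We denote by $P_m$ the orthogonal projection on $S_m$, and by $\hat t_m=P_mY$ the corresponding least squares estimator. Given $\pen:\M\to\R^+$, the selected model is any measurable choice of
\begin{equation}\label{crit}
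\hat m\in\argmin_{m\in\M}\left\{\|Y-\hat t_m\|_n^2+\pen(m)\right\}.
\end{equation}

\subsection{The oracle inequality}

\begin{theo}[Caron, Dedecker and Michel]\label{theo:main}
Let $K>1$, and assume that for every $m\in\M$
\begin{equation}\label{pen}
\pen(m)\ge\frac Kn\left(\sqrt{\tr(P_m\Sigma)+\rho(\Sigma)}+\sqrt{2\rho(\Sigma)\log(1/\pi_m)}\right)^2 .
\end{equation}
Then
\begin{equation}\label{explicit}
\E\|t^*-\hat t_{\hat m}\|_n^2\le\frac{K+1}{K-1}\,\inf_{m\in\M}\left\{\|t^*-P_mt^*\|_n^2+\pen(m)\right\}+\frac{2K(K+1)^2}{(K-1)^2}\,\frac{\rho(\Sigma)}n .
\end{equation}
In particular, with $C=2K(K+1)^2/(K-1)^2$,
\begin{equation}\label{oracle}
\E\|t^*-\hat t_{\hat m}\|_n^2\le C\left(\inf_{m\in\M}\left\{\E\|t^*-\hat t_m\|_n^2+\pen(m)\right\}+\frac{\rho(\Sigma)}n\right).
\end{equation}
\end{theo}

Inequality \eqref{oracle} is the statement of \cite[Theorem~2.1]{CDM21}, and this value of $C$ is the one produced by the proof given there. It follows from \eqref{explicit} because the bias term $\|t^*-P_mt^*\|_n^2$ is at most the risk of $\hat t_m$.

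Let us explain where the simplification comes from. The criterion of a model contains two random terms, $\|P_m\varepsilon\|^2$ and $\langle t^*-P_mt^*,\varepsilon\rangle$. They are independent for white noise, but not for a general $\Sigma$. The proof in~\cite{CDM21} deals with them in three stages.
\begin{itemize}
\item Young's inequality reduces both terms to the projection of $\varepsilon$ on the larger space $S_m+\R t^*$, whose variance is then bounded.
\item The norm of this projection is shown to be Lipschitz, and Gaussian concentration is applied to it.
\item The deviation bound is squared and split by a second Young inequality, and its excess over the penalty is integrated.
\end{itemize}
A chi-square inequality such as \cite[Lemma~1]{LM00} could replace the second stage, but the other two would remain. We avoid all three by bounding the joint Laplace transform of the two random terms (Lemma~\ref{lem:gauss}). The substitution translates the noise along the bias and shrinks it inside $S_m$. These two displacements are orthogonal, so no cross term appears, and only the shrinking contributes to the Jacobian.

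\section{Discussion}\label{sec:discussion}

The summand $\rho(\Sigma)$ next to the trace in \eqref{pen} pays, in the original proof, for the extra direction $\R t^*$. Our proof does not use this direction. Moreover, it uses the law of $\varepsilon$ only through its mean and one exponential moment. This has two consequences.

\begin{Cor}\label{cor:ext}
Theorem~\ref{theo:main} remains true, with the same constants, after either or both of the following changes.
\begin{enumerate}
\item In \eqref{pen}, the quantity $\tr(P_m\Sigma)+\rho(\Sigma)$ is replaced by any $D_m>0$ such that $D_m\ge\tr(P_m\Sigma)$.
\item The Gaussian assumption is replaced by $\E\, e^{\langle y,\varepsilon\rangle}\le e^{\langle y,\Sigma y\rangle/2}$ for all $y\in\R^n$.
\end{enumerate}
\end{Cor}

For models of positive dimension, the first item covers the two other penalty shapes of \cite[Section~2.2]{CDM21}, in which $D_m$ is the sum of the $\dim S_m$ largest eigenvalues of $\Sigma$, or $\rho(\Sigma)\dim S_m$. The second item uses the Gaussian linearization of Hsu, Kakade and Zhang~\cite{HKZ12}. It applies for instance to independent Rademacher errors with $\Sigma=\Id$. For these errors, Massart and Rivoirard \cite[Theorem~6]{MR25} obtain by concentration a penalty in which the second square root in \eqref{pen} is doubled.

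\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{theo:main}}

If $\rho(\Sigma)=0$, then $\varepsilon=0$ and \eqref{explicit} is immediate from \eqref{crit}. Otherwise, dividing $Y$ by $\sqrt{\rho(\Sigma)}$ and the penalty by $\rho(\Sigma)$, we may assume that $\rho(\Sigma)=1$. Put
\[
b_m=t^*-P_mt^*,\qquad p_m=n\pen(m),\qquad \delta=\frac{K-1}{K+1}.
\]
Since $b_m$ is orthogonal to $S_m$, the loss and the centered criterion of model $m$ are
\begin{align*}
L_m&=\|t^*-\hat t_m\|^2=\|b_m\|^2+\|P_m\varepsilon\|^2,\\
\Gamma_m&=\|Y-\hat t_m\|^2-\|\varepsilon\|^2+p_m=\|b_m\|^2+2\langle b_m,\varepsilon\rangle-\|P_m\varepsilon\|^2+p_m .
\end{align*}
We compare them through $Z_m=\delta L_m-\Gamma_m$.

\begin{prop}\label{prop:exp}
For every $m\in\M$, there is a number $\lambda_m\ge\delta/K$ such that $\E\,e^{\lambda_mZ_m/2}\le\pi_m$.
\end{prop}

As $x\le e^x$, we have $Z_{\hat m}\le(2K/\delta)\sum_{m}e^{\lambda_mZ_m/2}$, so the proposition gives $\E Z_{\hat m}\le 2K/\delta$. Since $\hat m$ minimizes $\Gamma_m$ and $\E\varepsilon=0$, it follows that for every $m$
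\[
\delta\,\E L_{\hat m}=\E\Gamma_{\hat m}+\E Z_{\hat m}\le\E\Gamma_m+\frac{2K}\delta\le\|b_m\|^2+p_m+\frac{2K}\delta .
\]
Dividing by $n\delta$ yields \eqref{explicit}. \qed

\subsection{Proof of Proposition~\ref{prop:exp}}

We fix $m$ and omit it from the notation. Recall that $\rho(\Sigma)=1$.

\begin{lem}\label{lem:gauss}
For every $s\in(0,1]$ and every vector $w$ orthogonal to $S$,
\[
\E\exp\left(\langle w,\varepsilon\rangle-\frac12\|w\|^2+\frac{1-s^2}2\|P\varepsilon\|^2\right)\le s^{-\tr(P\Sigma)} .
\]
\end{lem}

\begin{proof}
Write $\varepsilon=A\eta$, where $A=\Sigma^{1/2}$ and $\eta$ has the standard Gaussian density $\varphi$ on $\R^n$. Let $h=w+(1-s)P\varepsilon$. By orthogonality, the exponent is equal to $\langle h,\varepsilon\rangle-\frac12\|h\|^2$. Since $\|Ah\|\le\|h\|$, its exponential is at most
\[
\exp\left(\langle Ah,\eta\rangle-\frac12\|Ah\|^2\right)=\frac{\varphi(\eta-Ah)}{\varphi(\eta)}=\frac{\varphi(B\eta-Aw)}{\varphi(\eta)},
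\qquad\text{where } B=\Id-(1-s)APA .
\]
The eigenvalues $\mu_i$ of the symmetric matrix $APA$ lie in $[0,1]$ and have sum $\tr(P\Sigma)$. By convexity of $\mu\mapsto s^\mu$, we have $1-(1-s)\mu_i\ge s^{\mu_i}$, so that $\det B\ge s^{\tr(P\Sigma)}>0$. The expectation is therefore at most
\[
\int_{\R^n}\varphi(Bx-Aw)\,dx=\frac1{\det B}\le s^{-\tr(P\Sigma)} .\qedhere
\]
\end{proof}

To apply the lemma, we choose
\[
u=\sqrt{\tr(P\Sigma)+1},\qquad r=\sqrt{(1-\delta)p},\qquad s=\frac ur,\qquad \lambda=(1-\delta)(1-s^2).
\]
Since $K(1-\delta)=1+\delta$, assumption \eqref{pen} reads
\begin{equation}\label{radius}
r\ge\sqrt{1+\delta}\,\left(u+\sqrt{2\log(1/\pi_m)}\right).
\end{equation}
Hence $0<s^2\le1/(1+\delta)$, and $\lambda\ge(1-\delta)\delta/(1+\delta)=\delta/K$. The definition of $\lambda$ also gives
\[
\lambda\le1-\delta,\qquad \lambda(1+\delta)\le1-s^2,\qquad \lambda p=r^2-u^2 .
\]
Consequently, with $w=-\lambda b$,
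\begin{align*}
\frac{\lambda Z}2&=\frac\lambda2\left(-2\langle b,\varepsilon\rangle-(1-\delta)\|b\|^2+(1+\delta)\|P\varepsilon\|^2-p\right)\\
&\le\langle w,\varepsilon\rangle-\frac12\|w\|^2+\frac{1-s^2}2\|P\varepsilon\|^2-\frac{r^2-u^2}2 .
\end{align*}
Using in turn Lemma~\ref{lem:gauss} with $\tr(P\Sigma)\le u^2$, the inequality $\log x\le x-1$, and \eqref{radius}, we conclude that
\[
\log\E\,e^{\lambda Z/2}\le u^2\log\frac ru-\frac{r^2-u^2}2\le u(r-u)-\frac{r^2-u^2}2=-\frac{(r-u)^2}2\le\log\pi_m .
\]
This proves the proposition, and with it Theorem~\ref{theo:main}. \qed

\subsection{Proof of Corollary~\ref{cor:ext}}

Apart from \eqref{radius}, the only properties of $u$ used above are $u>0$ and $u^2\ge\tr(P\Sigma)$. This proves the first item.

The assumption of the second item implies $\E\varepsilon=0$ (and $\varepsilon=0$ if $\Sigma=0$), so only Lemma~\ref{lem:gauss} has to be checked. Let $\zeta\sim\mathcal N_n(0,\Id)$ be independent of $\varepsilon$, and let $y=w+\sqrt{1-s^2}\,P\zeta$. Integrating first in $\zeta$, or first in $\varepsilon$, we get
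\[
\E\exp\left(\langle w,\varepsilon\rangle+\frac{1-s^2}2\|P\varepsilon\|^2\right)=\E\,e^{\langle y,\varepsilon\rangle}\le\E\,e^{\langle y,\Sigma y\rangle/2},
\]
with equality when $\varepsilon\sim\mathcal N_n(0,\Sigma)$. The expectation in Lemma~\ref{lem:gauss} is thus at most its value in the Gaussian case. \qed

\begin{thebibliography}{CDM26}

\bibitem[BC91]{BC91}
A.~R. Barron and T.~M. Cover, \emph{Minimum complexity density estimation}, IEEE Trans. Inform. Theory \textbf{37} (1991), 1034--1054.

\bibitem[Bec09a]{Bec09a}
I.~Bechar, \emph{A Bernstein-type inequality for stochastic processes of quadratic forms of Gaussian variables}, arXiv:0909.3595 (2009).

\bibitem[Bec09b]{Bec09b}
I.~Bechar, \emph{Non-asymptotic model selection for linear non least-squares estimation in regression models and inverse problems}, arXiv:0909.1915 (2009).

\bibitem[Bel18]{Bel18}
P.~C. Bellec, \emph{Optimal bounds for aggregation of affine estimators}, Ann. Statist. \textbf{46} (2018), 30--59.

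\bibitem[BM01]{BM01}
L.~Birg\'e and P.~Massart, \emph{Gaussian model selection}, J. Eur. Math. Soc. \textbf{3} (2001), 203--268.

\bibitem[CDM21]{CDM21}
E.~Caron, J.~Dedecker and B.~Michel, \emph{Gaussian linear model selection in a dependent context}, Electron. J. Stat. \textbf{15} (2021). Numbering and constants refer to the preprint arXiv:2005.01058 (2020).

\bibitem[CDM26]{CDM26}
E.~Caron Parte, J.~Dedecker and B.~Michel, \emph{Choosing the penalty in nonparametric regression: short and long-range dependence}, arXiv:2609.29231 (2026).

\bibitem[CIS76]{CIS76}
B.~S. Cirel'son, I.~A. Ibragimov and V.~N. Sudakov, \emph{Norms of Gaussian sample functions}, Lecture Notes in Math., vol.~550, Springer, 1976, pp.~20--41.

\bibitem[CM45]{CM45}
R.~H. Cameron and W.~T. Martin, \emph{Transformations of Wiener integrals under a general class of linear transformations}, Trans. Amer. Math. Soc. \textbf{58} (1945), 184--219.

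\bibitem[Gen14]{Gen14}
X.~Gendre, \emph{Model selection and estimation of a component in additive regression}, ESAIM Probab. Stat. \textbf{18} (2014), 77--116.

\bibitem[Gir14]{Gir14}
C.~Giraud, \emph{Introduction to high-dimensional statistics}, Chapman and Hall/CRC, 2014.

\bibitem[HKZ12]{HKZ12}
D.~Hsu, S.~M. Kakade and T.~Zhang, \emph{A tail inequality for quadratic forms of subgaussian random vectors}, Electron. Commun. Probab. \textbf{17} (2012), no.~52.

\bibitem[LM00]{LM00}
B.~Laurent and P.~Massart, \emph{Adaptive estimation of a quadratic functional by model selection}, Ann. Statist. \textbf{28} (2000), 1302--1338.

\bibitem[MLP14]{MLP14}
L.~Montuelle and E.~Le~Pennec, \emph{PAC-Bayesian aggregation of affine estimators}, arXiv:1410.0661 (2014).

\bibitem[MR25]{MR25}
P.~Massart and V.~Rivoirard, \emph{Concentration inequalities and cut-off phenomena for penalized model selection within a basic Rademacher framework}, arXiv:2504.17559 (2025).

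\bibitem[Ram74]{Ram74}
R.~Ramer, \emph{On nonlinear transformations of Gaussian measures}, J. Funct. Anal. \textbf{15} (1974), 166--187.

\end{thebibliography}

\end{document}
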